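\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,dsfont,mathtools}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\1{{\mathds{1}}}
\def\bp{{\mathbf p}}
\def\ba{{\boldsymbol\alpha}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cQ{\mathcal{Q}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
\def\gC{\mathfrak{C}}
\def\gH{\mathfrak{H}}
\def\gK{\mathfrak{K}}
\def\gQ{\mathfrak{Q}}
\def\gV{\mathfrak{V}}
\def\rd{\mathrm{d}}
\def\re{\mathrm{e}}
\def\ri{\mathrm{i}}
\def\dG{\mathrm{d}\Gamma}
\def\Df{D_{\mathrm f}}
\def\Pc{\Pi^{\mathrm c}}
\def\Pa{\Pi^{\mathrm a}}
\def\Po{\Pi^{\mathrm o}}
\def\EF{E^{\mathrm F}_Z}
\def\EM{E^{\mathrm M}_Z}
\def\CM{C^{\mathrm M}}

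\title[The Mittleman Energy of Heavy Atoms]{The Mittleman Energy of Heavy Atoms:
Sharp Comparison with the Furry Picture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We consider neutral atoms in the no-pair formalism with $Z/c=\kappa\in(0,1)$ fixed.
  We maximize the many-body ground state energy over all Dirac seas that contain no
  electron state of the Coulomb--Dirac operator. The supremum exceeds the Furry energy
  by $\CM Z^{1/3}+o(Z^{1/3})$, where $\CM>0$ is an explicit Thomas--Fermi integral, and
  the Thomas--Fermi mean-field picture attains it to this precision. An example shows
  that the condition on the sea cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction and outline of paper}

The inner electrons of a heavy atom are relativistic, but the many-body Dirac operator
is unbounded from below. Following Brown and Ravenhall \cite{BR} and Sucher \cite{Su},
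one allows the electrons only those states that are orthogonal to a Dirac sea. The
energy then depends on the choice of the sea, called the picture. In the Furry picture
the sea is the negative spectral subspace of the Coulomb--Dirac operator. Mittleman
\cite{Mi} argued that the physical energy is the supremum over all pictures and that a
mean-field picture attains it.

The large $Z$ behavior is known up to the Scott term $Z^2$ in the free picture (Frank,
Siedentop, and Warzel \cite{FSW}), in the Furry picture (Handrek and Siedentop
\cite{HS}), and in Dirac--Fock theory (Fournais, Lewin, and Triay \cite{FLT}).
Mittleman's principle has been studied for Hartree--Fock states and fixed $Z$ by
Barbaroux, Esteban, and S\'er\'e \cite{BES} and by Meng \cite{Me}. In physical
perturbation theory the dependence on the picture is traced to virtual pairs, see
Sapirstein, Cheng, and Chen \cite{SCC}. The closest work is that of Meng and Siedentop
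\cite{MS}. They consider a fixed family of pictures subject to four operator and trace
conditions, and state that its many-body energy exceeds the Furry energy by at most
$o(Z^2)$. We know of no sharper result.

We determine the true size of the excess. It is of order $Z^{1/3}$, and we compute its
coefficient. The supremum is taken before the limit, and the four conditions are
replaced by one qualitative condition. Some condition of this kind is necessary. In
fact, the hypotheses of \cite{MS} allow the sea to contain a $1s$ orbital, and then the
conclusion stated there fails; see Theorem \ref{th:sea} and Subsection \ref{examples}.

The proof is a second order perturbation argument around a correlated ground state. It
borrows several known ideas. The Coulomb fluctuation term is kept as in Fefferman and
Seco \cite{FS}. Exponential weights are used as by Agmon \cite{Ag} and, for few-body
Hamiltonians, by Arad, Kuwahara, and Landau \cite{AKL}. Our criterion for the sea is
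modeled on the minimax principles of \cite{GS,DES}.

Section \ref{sec:main} contains the results. Section \ref{sec:hartree} introduces a
Hartree theory, reduces admissible pictures to graphs, and gives examples. Section
\ref{sec:asym} proves the asymptotics. Appendix \ref{app:kin} proves the kinetic energy
bounds, and Appendix \ref{app:TF} treats the Thomas--Fermi limit.

\section{Notations and main results}\label{sec:main}

We use Hartree units, fix $\kappa=Z/c\in(0,1)$, and let $N=Z$ be a large integer. We
write $a\lesssim b$ if $a\le Cb$, and $a\lessapprox b$ if $a\le C_\epsilon Z^\epsilon b$
for every $\epsilon>0$. Constants and error terms never depend on the picture. On
$\gH:=L^2(\R^3:\mathbb C^4)$ let
\[
  \Df:=c\,\ba\cdot\bp+c^2\beta,\qquad T:=|\Df|-c^2,\qquad D:=\Df-Z/|x|.
\]
The operator $D$ is selfadjoint in the sense of Nenciu \cite{Ne}, with form domain
$\gQ:=H^{1/2}(\R^3:\mathbb C^4)$, and
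\begin{equation}\label{equiv}
  |\Df|\lesssim|D|\lesssim|\Df|
\end{equation}
by Morozov and M\"uller \cite[Theorem I.1]{MM}. Its spectrum in $(-c^2,c^2)$ consists
of eigenvalues $\lambda_1\le\lambda_2\le\dots$. By Sommerfeld's formula
\begin{equation}\label{sommerfeld}
  \lambda_1=c^2\sqrt{1-\kappa^2},\qquad c^2-\lambda_j\lesssim Z^2j^{-2/3}.
\end{equation}
For a potential $A$ we set $D_A:=D+A$ and $P_A:=\1_{(0,\infty)}(D_A)$. Thus $P_0$ is
the Furry projection. With $\dG(b):=\sum_ib_i$, the atom is described by the form of
\[
  H:=\dG(D-c^2)+\sum_{i<j}|x_i-x_j|^{-1}.
\]
A \emph{picture} is a subspace $\gK\subset\gQ$. Its energy is
\[
  E_Z(\gK):=\inf\Big\{\langle\Psi,H\Psi\rangle\ \Big|\
  \Psi\in\textstyle\bigwedge^N\gK,\ \|\Psi\|=1\Big\}\in[-\infty,\infty].
\]
It does not change if $\gK$ is replaced by its closure in $\gQ$. We write
$E_{Z,A}:=E_Z(P_A\gQ)$ and $\EF:=E_{Z,0}$.

\begin{definition}\label{def}
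  A picture $\gK$ is admissible if $P_0\gK$ is dense in $P_0\gQ$. The Mittleman energy
  is $\EM:=\sup\{E_Z(\gK)\mid\gK\text{ admissible}\}$.
\end{definition}

Admissibility says that the sea, taken as the annihilator of $\gK$ in $H^{-1/2}$,
contains no positive energy state of $D$.

Let $\cD[\rho]:=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}\rd x\,\rd y$. Let $\rho_1$ minimize
\[
  \cE^{\rm TF}(\rho):=\tfrac3{10}(3\pi^2)^{2/3}\int\rho^{5/3}-\int\frac{\rho}{|x|}+\cD[\rho],
\]
and call the minimum $C^{\rm TF}$. The density $\rho_1$ is radial, has integral one, and
satisfies $\rho_1\lesssim|x|^{-3/2}$ (Lieb and Simon \cite{LS}). Set
$\rho_Z:=Z^2\rho_1(Z^{1/3}\cdot)$, $\phi_Z:=\rho_Z*|\cdot|^{-1}$, and
\[
  \cJ:=\int_{\R^3}\rho_1|\nabla\phi_1|^2\in(0,\infty),\qquad \CM:=\frac{\kappa^4}8\,\cJ.
\]
Handrek and Siedentop \cite[Theorem 1]{HS} proved, with an explicit
$C^{\rm F}_{\rm Scott}$, that
\begin{equation}\label{HS}
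  \EF=C^{\rm TF}Z^{7/3}+C^{\rm F}_{\rm Scott}Z^2+O(Z^{47/24}).
\end{equation}
Our main result is the following.

\begin{theorem}\label{th:1}
  For every $\kappa\in(0,1)$, as $Z\to\infty$,
  \begin{equation}
    \boxed{\EM=\EF+\CM Z^{1/3}+o(Z^{1/3}),\qquad E_{Z,\phi_Z}=\EM+o(Z^{1/3}).}
  \end{equation}
\end{theorem}
\begin{proof}
  The picture $P_{\phi_Z}\gQ$ is admissible by \eqref{close} below. Hence the claim
  follows from the next two theorems.
\end{proof}

\begin{theorem}\label{th:upper}
  Uniformly in all admissible $\gK$ we have $E_Z(\gK)\le\EF+\CM Z^{1/3}+o(Z^{1/3})$.
\end{theorem}

\begin{theorem}\label{th:lower}
  We have $E_{Z,\phi_Z}\ge\EF+\CM Z^{1/3}+o(Z^{1/3})$.
\end{theorem}

In particular, \eqref{HS} also holds for $\EM$. Theorem \ref{th:1} concerns differences
of energies and does not improve the error in \eqref{HS} itself. The last theorem
identifies the sharp bound on the energy of the sea.

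\begin{theorem}\label{th:sea}
  Let $P$ be an orthogonal projection with $P\gQ\subset\gQ$.
  \begin{enumerate}
  \item[(a)] If $\langle f,Df\rangle<\lambda_1\|f\|^2$ for all $0\ne f\in P^\perp\gQ$,
    then $P\gQ$ is admissible or $E_Z(P\gQ)=-\infty$. In both cases $E_Z(P\gQ)\le\EM$.
  \item[(b)] Let $\psi_1$ be a normalized eigenvector of $D$ for $\lambda_1$, and let
    $P=P_0-|\psi_1\rangle\langle\psi_1|$. Then $P^\perp DP^\perp\le\lambda_1$, but
    $E_Z(P\gQ)\ge\EF+\kappa^{-2}(1-\sqrt{1-\kappa^2})Z^2+o(Z^2)$.
  \end{enumerate}
\end{theorem}

\section{Hartree theory and admissible pictures}\label{sec:hartree}

From now on $A$ is either $0$ or $\phi_Z$, so $0\le A\lesssim Z^{4/3}$. Unless stated
otherwise, $P:=P_A$. We call $P\gQ$ the reference picture.

\subsection{A priori bounds}
A density matrix is an operator with $0\le\gamma\le1$ and $\tr\gamma\le N$. Its density
is $\rho_\gamma$. A linear inequality for all density matrices yields a form inequality
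on antisymmetric functions of at most $N$ particles, and we use both versions.

We call $h=D-c^2+B$ a \emph{perturbed operator} if $B$ is selfadjoint and
$\|B\|\lesssim Z^{4/3}$. Its spectrum avoids $[-\frac32c^2,-c^2]$. By
\eqref{sommerfeld}, its $j$-th minimax value above $-c^2$ is at least $-CZ^2j^{-2/3}$
for $j\le N$. We set
\[
  h_-:=|h|\1_{(-c^2,0)}(h),\qquad e:=|h|-h_-.
\]
Then every density matrix satisfies
\begin{equation}\label{hminus}
  \tr h_-^s\gamma\lesssim Z^{1+4s/3}\quad(1\le s<\tfrac32),\qquad \tr h_-^2\gamma\lesssim Z^4.
\end{equation}
Let $\omega_s(x):=x\min(x,c^2)^{s-1}$, $\tau:=|\bp|\min(|\bp|,c)^2$, and
$\tau_0:=\min(|\bp|,c)^3$.

\begin{lemma}\label{lem:kin}
  For a perturbed operator $h$, a density matrix $\gamma$, and $1\le s<\frac32$,
  \begin{gather}
    \int\rho_\gamma\min(\rho_\gamma,c^3)^{2s/3}\lesssim\tr\omega_s(T)\gamma
    \lesssim Z^{1+4s/3}+c^{2s-2}\tr e\gamma,\label{kin}\\
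    \big\|\rho_\gamma*|\cdot|^{-1}\big\|_\infty\lesssim Z^{4/3}+Z^{-1}\tr e\gamma,\label{pot}\\
    \tr\tau\gamma\lessapprox Z^3+Z\tr e\gamma,\qquad
    \tr\tau_0\gamma\lessapprox Z^3+Z\tr\min(e,c^2)\gamma.\label{cubic}
  \end{gather}
\end{lemma}

The proof is given in Appendix \ref{app:kin}. For $h=D_A-c^2$, the lemma and
\eqref{hminus} show that
\begin{equation}\label{apriori}
  \gamma\le P,\ \ \tr(D-c^2)\gamma\le CZ^{7/3}\ \Longrightarrow\
  \tr T\gamma\lesssim Z^{7/3},\ \ \big\|\rho_\gamma*|\cdot|^{-1}\big\|_\infty\lesssim Z^{4/3}.
\end{equation}

We split the Coulomb potential into Gaussians $G_t(x):=\re^{-t^2x^2}$ by setting
\[
  w_r:=\frac2{\sqrt\pi}\int_0^rG_t\,\rd t,\qquad u_r:=|\cdot|^{-1}-w_r\ge0,\qquad
  \cW_r:=\sum_{i<j}u_r(x_i-x_j).
\]
Then $\int\re^{-\ri px}w_r\,\rd x=\hat w_r(p)=4\pi p^{-2}\re^{-p^2/4r^2}$ and
$\|u_r\|_1\lesssim r^{-2}$. We fix $k:=Z^{2/3}$ and $w:=w_k$. A many-body vector is
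called \emph{tame} if it lies in the spectral subspace $\dG(\min(e,c^2))\le3c^2$.

\begin{lemma}\label{lem:pairs}
  Let $0<t\le c$, and let $J,J'$ be disjoint sets of particles. On tame vectors that are
  antisymmetric within $J$ and within $J'$,
  \begin{equation}\label{sup}
    \sum_{j\in J'}G_t(y-x_j)\lessapprox(Z/t)^{3/2}\quad(y\in\R^3),\qquad
    \sum_{i\in J,\,j\in J'}G_t(x_i-x_j)\lessapprox(Z/t)^3.
  \end{equation}
  The sum over $j$ may be replaced by integration against $\rho_\gamma$ if
  $\tr e\gamma\lesssim c^2$. On antisymmetric vectors,
  \begin{equation}\label{short}
    \cW_k\lessapprox Z^{5/3}+Z^{-1/3}\dG(e),\qquad
    \cW_c\lessapprox Z\big(1+c^{-2}\dG(e)\big),
  \end{equation}
  where the second bound is claimed for tame vectors only.
\end{lemma}
\begin{proof}
  Let $\Pi:=\1(|\bp|\le\sqrt{ct})$. Then $G_t\le2\Pi G_t\Pi+2(ct)^{-3/2}\tau_0$ and
  $\tr\Pi G_t\Pi\lesssim(c/t)^{3/2}$. The Pauli principle and \eqref{cubic} give the
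  first bound.

  Next let $\Pi_\infty:=\1(|\bp|>c)$ and $\Pi_r:=\1(r/2<|\bp|\le r)$ for $r=c,c/2,\dots$.
  We stop at the first $r\le k$, for which we take $\1(|\bp|\le r)$. By the Schwarz
  inequality, a potential $f(x_i-x_j)\ge0$ is at most $C\log^2Z$ times the sum of its
  diagonal blocks with respect to these projections. In a block with $r'\le r$ and
  $r'<\infty$ we fix the coordinates of the set of particles carrying $r$. To the other
  set we apply the Pauli principle, using
  $\tr\Pi_{r'}f(x-\cdot)\Pi_{r'}\lesssim r'^3\|f\|_1$. This gives
  \[
    \sum_{i\in J,\,j\in J'}f(x_i-x_j)\lessapprox\|f\|_1\Big(Z^3+\sum_{i\in J\cup J'}\tau_{0,i}\Big)
    +\sum_{i\in J,\,j\in J'}\Pi_{\infty,i}\Pi_{\infty,j}f\,\Pi_{\infty,i}\Pi_{\infty,j}.
  \]
  For $f=G_t$ the last sum is at most $c^{-6}\sum_J\tau_{0,i}\sum_{J'}\tau_{0,j}$. For
  $f=u_c$ it is at most $Cc^{-5}\sum_J\tau_{0,i}\sum_{J'}\tau_j$, by Kato's inequality
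  $|x|^{-1}\le\frac\pi2|\bp|$. For $f=u_k$ it is at most $CN^{2/3}c^{-2}\dG(\tau)$,
  because $n$ fermions satisfy $\sum_{i<j}|x_i-x_j|^{-1}\lesssim n^{2/3}\dG(|\bp|)$
  (Lieb and Yau \cite{LY}). Now apply \eqref{cubic} in each tensor factor. For
  \eqref{short} take $J,J'$ to be halves of the particles and use symmetry. The
  argument for $\rho_\gamma$ is the same.
\end{proof}

\subsection{Hartree theory with smeared interaction}
Let $\cD_w$ be the form $\cD$ with $w$ in place of $|\cdot|^{-1}$, and set
\[
  \cE(\gamma):=\tr(D-c^2)\gamma+\cD_w[\rho_\gamma],\qquad
  \cE^{\rm H}(\gamma):=\tr(D-c^2)\gamma+\cD[\rho_\gamma].
\]
The convex functional $\cE$ has a minimizer $\gamma_*$ among the density matrices
$\gamma\le P$. Indeed, $\tr|D|\gamma$ is bounded along a minimizing sequence, and both
terms are weak-$*$ lower semicontinuous, since $P(D-c^2)P$ has compact negative part.
We write $\rho_*:=\rho_{\gamma_*}$ and $\phi_*:=w*\rho_*$. By \eqref{apriori},
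$\|\phi_*\|_\infty\lesssim Z^{4/3}$.

The minimizer also minimizes $\tr(D-c^2+\phi_*)\gamma$. The compression of
$D-c^2+\phi_*$ to $P\gH$ has essential spectrum $[0,\infty)$. Let $\mu$ be its $N$-th
minimax value, so that $-CZ^{4/3}\le\mu\le0$. From now on, unless stated otherwise,
\[
  R:=P^\perp(\phi_*-A)P,\qquad h:=D-c^2+\phi_*-\mu-R-R^*.
\]
This is a perturbed operator with $P=\1(h>-c^2)$, and the bathtub principle gives
\[
  \1_{(-c^2,0)}(h)\le\gamma_*\le\1_{(-c^2,0]}(h),\qquad\mu(N-\tr\gamma_*)=0.
\]
In particular $e\gamma_*=0$, and $h_-$ has rank at most $N$. Define
\[
  \cK:=\dG(hP)+\tr h_-,\quad\cS:=-\dG(hP^\perp),\quad
  \cF:=\cD_w\Big[\sum_i\delta_{x_i}-\rho_*\Big],\quad\cQ:=\cF+\cW_k.
\]
These operators are nonnegative on $\bigwedge^N\gH$, and $\dG(e)\le\cK+\cS$. The
operator $\cK$ is the energy of the particles above and the holes below the Fermi level.
Expanding $\cF$ gives, with $E_*:=\cE(\gamma_*)-Nw(0)/2$,
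\begin{equation}\label{decomp}
  H=E_*+\cK-\cS+\dG(R+R^*)+\cQ.
\end{equation}
On $\bigwedge^NP\gQ$ this is the form $E_*+\cK+\cQ$.

\begin{lemma}\label{lem:slater}
  There is an $N$-dimensional subspace $\gV\subset P\gQ$ whose projection $\gamma_\gV$
  satisfies $E_*\le E_{Z,A}\le\cE^{\rm H}(\gamma_\gV)$ and
  $\cE^{\rm H}(\gamma_\gV)-E_*\lessapprox Z^{5/3}$.
\end{lemma}
\begin{proof}
  By \eqref{kin}, the part of $\rho_*$ where $\rho_*\le c^3$ has squared $L^2$ norm
  $\lessapprox Z^3$, and the rest has mass $\lessapprox1$. With \eqref{pot} we get
  $\cD[\rho_*]-\cD_w[\rho_*]\lessapprox Z^3\|u_k\|_1+Z^{4/3}\lesssim Z^{5/3}$.

  Approximate $\gamma_*$ by a finite rank density matrix. Raise its trace to $N$ by
  adding orbitals $Pf$, orthogonalized to the previous ones, where $f$ is an upper spinor
  spread over a huge ball. This changes $\cE^{\rm H}$ arbitrarily little. Lieb's
  variational principle \cite{Li} now yields a Slater determinant of energy at most
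  $\cE^{\rm H}(\gamma_*)+1$. By Kato's inequality and \eqref{apriori}, its exchange energy
  is at most $C\tr|\bp|\gamma_\gV\lesssim\tr(k+T/k)\gamma_\gV\lesssim Z^{5/3}$.
\end{proof}

We also need a regularization of $\phi_Z$. Let $\chi$ be smooth and radial, with $\chi=0$
for $|x|\le1$ and $\chi=1$ for $|x|\ge2$. Set
$\phi^\flat:=\phi_Z(0)+\chi(Z^{9/10}\cdot)(\phi_Z-\phi_Z(0))$. By Newton's theorem,
$|\nabla^j\phi_Z|\lesssim Z^{3/2}|x|^{1/2-j}$ for $j=1,2$. By \eqref{sup},
$|\nabla^j\phi_*|\lessapprox Z^{3/2}k^{j-1/2}$. Hence, for $v\in\{\phi_*,\phi^\flat\}$ and
$L:=Z^{39/20}$,
\begin{equation}\label{smooth}
  |\nabla v|\lesssim L,\qquad|\nabla^2v|\lesssim L(k+|x|^{-1}),\qquad
  |\phi_Z-\phi^\flat|\lesssim Z^{21/20}\1(|x|\le2Z^{-9/10}).
\end{equation}

\begin{lemma}\label{lem:TF}
  If $\tr e\gamma\lesssim Z^2$ and $\cD_w[\rho_\gamma-\rho_*]=o(Z^{7/3})$, then
  \[
    \int\rho_\gamma|\nabla\phi^\flat|^2=(\cJ+o(1))Z^{13/3},\qquad
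    \int\rho_\gamma|\nabla(\phi_*-\phi^\flat)|^2=o(Z^{13/3}).
  \]
\end{lemma}
The proof is given in Appendix \ref{app:TF}.

\subsection{Admissible pictures}
In this subsection $A=0$. Let $\gK_0\subset\gK$ have dimension $N$, projection $\gamma_0$,
and potential $\phi^0:=\rho_{\gamma_0}*|\cdot|^{-1}$. Let $m_0$ be the lowest eigenvalue
of the compression of $D$ to $\gK_0$. For every unit vector $u\in\gK$,
\begin{equation}\label{swap}
  E_Z(\gK)\le\cE^{\rm H}(\gamma_0)+\|\phi^0\|_\infty-(m_0-\langle u,Du\rangle)_+.
\end{equation}
Indeed, if $\langle u,Du\rangle<m_0$, take the determinant of the $N$ lowest eigenvectors
of the compression of $D$ to $\gK_0+\mathbb Cu$. Interlacing bounds its one-body energy.
Its repulsion is at most that of the determinant of all $N+1$ eigenvectors, hence at most
$\cD[\rho_{\gamma_0}]+\|\phi^0\|_\infty$.

\begin{lemma}\label{lem:graph}
  Let $\gK$ be admissible. Then either $E_Z(\gK)\le\EF-\lambda_1/5$, or the closure of
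  $\gK$ is the graph of an operator $X:P_0\gQ\to P_0^\perp\gQ$ with
  $\||D|^{1/2}Xf\|\le\||D|^{1/2}f\|$.
\end{lemma}
\begin{proof}
  If $D\ge0$ on $\gK$, then $\||D|^{1/2}P_0^\perp u\|\le\||D|^{1/2}P_0u\|$ on $\gK$, and
  the second alternative holds. So assume that $\langle u,Du\rangle<0$ for a unit vector
  $u\in\gK$.

  By density we may take $\gV\subset P_0\gK$ in Lemma \ref{lem:slater}. Choose
  $\gK_0\subset\gK$ that $P_0$ maps bijectively onto $\gV$. Diagonalizing the compression
  of $P_0$ to $\gK_0$ gives an orthonormal basis $\sqrt{1-\|b_j\|^2}\,v_j+b_j$ of $\gK_0$.
  Here the $v_j$ form an orthonormal basis of $\gV$, and the $b_j\in P_0^\perp\gQ$ are
  orthogonal. Set
  \[
    \rho_b:=\sum_j|b_j|^2,\qquad n:=\int\rho_b,\qquad
    S:=\sum_j\langle b_j,(|D|+c^2)b_j\rangle\ge2c^2n.
  \]
  Then $m_0\ge\lambda_1-S$, and
  $\tr(D-c^2)\gamma_0\le\tr(D-c^2)\gamma_\gV+c^2n-S$.

  Let $\rho_\gV$ be the density of $\gamma_\gV$. Its potential is $O(Z^{4/3})$ by
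  \eqref{apriori}. We have $\rho_{\gamma_0}\le\rho_\gV+2\sqrt{\rho_\gV\rho_b}+\rho_b$. The
  Schwarz inequality gives $\int\sqrt{\rho_\gV\rho_b}\le\sqrt{Nn}$ and
  $\cD[\sqrt{\rho_\gV\rho_b}]\lesssim Z^{4/3}n$. The inequalities of
  Hardy--Littlewood--Sobolev and Daubechies \cite{Da}, together with \eqref{equiv}, give
  $\cD[\rho_b]\lesssim N^{2/3}S/c$. Using also Kato's inequality we obtain
  \[
    \cD[\rho_{\gamma_0}]\le\cD[\rho_\gV]+CZ^{11/6}\sqrt n+CZ^{-1/3}S,\qquad
    \|\phi^0\|_\infty\lesssim Z^{4/3}+S/c.
  \]
  Now \eqref{swap} yields
  $E_Z(\gK)\le\cE^{\rm H}(\gamma_\gV)+CZ^{5/3}-S/4-(\lambda_1-S)_+$. This is at most
  $\EF+o(Z^2)-\lambda_1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sea}]
  Here $P$ is the projection of the theorem.

  (a) If $D$ is unbounded from below on $P\gQ$, then $E_Z(P\gQ)=-\infty$ by \eqref{swap}.
  Otherwise choose $t\ge0$ with $D+t\ge0$ on $P\gQ$. Let $f\in P_0\gQ$ be orthogonal to
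  $P_0P\gQ$ in the scalar product $\langle\cdot,(D+t)\cdot\rangle$ of $P_0\gQ$. Then
  $\langle Pf,(D+t)f\rangle=0$, and so
  \[
    \langle P^\perp f,(D+t)P^\perp f\rangle=\langle f,(D+t)f\rangle+\langle Pf,(D+t)Pf\rangle
    \ge(\lambda_1+t)\|f\|^2.
  \]
  The hypothesis forces $P^\perp f=0$, and then $f=0$.

  (b) The density matrix of any state in this picture satisfies
  $1-\gamma\ge|\psi_1\rangle\langle\psi_1|$. Therefore
  $\langle\cK\rangle\ge\tr h_-(1-\gamma)\ge-\langle\psi_1,h\psi_1\rangle
  \ge c^2-\lambda_1-CZ^{4/3}$. Now use \eqref{decomp} and Lemma \ref{lem:slater}.
\end{proof}

\subsection{Examples}\label{examples}

\subsubsection{Free and mean-field pictures}
Let $D+V$ be selfadjoint with form domain $\gQ$, and let $V\ge-a$ with $a<\lambda_1$. Then
$D\le-V\le a$ on $P_V^\perp\gQ$, so Theorem \ref{th:sea}(a) applies. This covers the free
picture and all Hartree or Hartree--Fock fields of norm $o(Z^2)$.

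\subsubsection{Coulomb pictures}
Let $D^t:=\Df-tc/|x|$. The bound $E_Z(\1_{(0,\infty)}(D^t)\gQ)\le\EM$ holds for every
$t\in(-1,1)$. For $t\le\kappa$ this is the previous example. Let $t>\kappa$. By
\eqref{equiv}, $D^t:\gQ\to H^{-1/2}$ is invertible, and its inverse increases with $t$. If
the picture were not admissible, some $0\ne\xi\in H^{-1/2}$ would lie in the positive
subspace of $D$ and in the negative subspace of $D^t$. This would give
$0<\langle\xi,D^{-1}\xi\rangle\le\langle\xi,(D^t)^{-1}\xi\rangle<0$.

\subsubsection{A sea containing a bound state}
The projection of Theorem \ref{th:sea}(b) is $P_V$ with
$V=-2\lambda_1|\psi_1\rangle\langle\psi_1|$. We have $\|V\|\le2c^2$, $|D+V|=|D|$,
$P_V^\perp DP_V^\perp\le c^2$, and $\tr(V\gamma V|\Df|^{-1})\le4c^2$ for every density
matrix $\gamma$. Thus $V$ satisfies \cite[Definition 1]{MS}. Consequently Theorems 1 and 2
of \cite{MS}, in the version of November 11, 2024, need a stronger hypothesis. In the
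estimate of the term $II$ there, the loss of weight of a bound state is given a negative
sign, whereas it raises the energy.

\section{Asymptotic behavior of the Mittleman energy}\label{sec:asym}

\subsection{Some identities}
If $f$ is bounded and $\widehat{f'}$ is integrable, Duhamel's formula gives a complex
measure $\sigma$ of total variation $\lesssim\|\widehat{f'}\|_1$ such that
\begin{equation}\label{duhamel}
  [f(h),v]=\int\re^{\ri rh}[h,v]\re^{\ri r'h}\,\rd\sigma(r,r').
\end{equation}
We also use
\begin{equation}\label{resolvent}
  P_A=\frac12+\frac1{2\pi}\int_\R(D_A+\ri z)^{-1}\rd z.
\end{equation}
With the resolvent identity it shows that, as an operator on $\gH$ and as an operator on
$\gQ$ with the norm $\||D|^{1/2}\cdot\|$,
\begin{equation}\label{close}
  \|P_A-P_0\|\lesssim c^{-2}\|A\|\lesssim Z^{-2/3}.
\end{equation}
So each of $P_A\gQ$ and $P_0\gQ$ is the graph of a small operator over the other.

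Let $\wp:=\min(|\bp|,c)+k$. If $\tr T\gamma\lesssim Z^{7/3}$, then
$\|\wp\gamma^{1/2}\|_2\lesssim Z^{7/6}$ in Hilbert--Schmidt norm. Suppose that $|F|\le M$ and
$|F(x)-F(\pm c^2)|\le Mc^{-2}|x\mp c^2|$ on the spectrum of $D_A$. Then, for
$v\in\{\phi_*,\phi^\flat\}$,
\begin{equation}\label{beta}
  \|(F(D_A)-F(c^2\beta))\psi\|\lesssim Mc^{-1}\|\wp\psi\|,\qquad
  \|\wp\,\ba\cdot\nabla v\,\psi\|\lesssim L\|\wp\psi\|.
\end{equation}
Both bounds are immediate for the part of $\psi$ with $|\bp|>c$. For the other part, split
$\psi$ into eigenvectors of $\beta$. Hardy's inequality gives
$\|(D_A-c^2\beta)\psi\|\lesssim c\|\wp\psi\|$ and, with \eqref{smooth}, the second bound.

\begin{lemma}\label{lem:comm}
  Let $v\in\{\phi_*,\phi^\flat\}$, $A'\in\{0,\phi_Z\}$, and $\tr T\gamma\lesssim Z^{7/3}$. Then
  \[
    \Big\|\Big([P_{A'},v]+\frac{\ri}{2c}\ba\cdot\nabla v\Big)\gamma^{1/2}\Big\|_2=o(Z^{7/6}).
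  \]
  Moreover $\|R\|\lesssim Z^{21/20}$ and $\|P_{\phi_Z}-P_0\|\lesssim Z^{-19/20}$ on $\gH$.
\end{lemma}
\begin{proof}
  By \eqref{resolvent},
  \[
    [P_{A'},v]=\frac{\ri c}{2\pi}\int_\R(D_{A'}+\ri z)^{-1}\,\ba\cdot\nabla v\,(D_{A'}+\ri z)^{-1}\rd z.
  \]
  Replacing $D_{A'}$ by $c^2\beta$ turns this into $-\frac{\ri}{2c}\ba\cdot\nabla v$. We make
  the replacement first on the right and then on the left, using \eqref{beta} with
  $M\sim(c^4+z^2)^{-1/2}$. The error is $\lesssim Lc^{-2}Z^{7/6}=o(Z^{7/6})$.

  The formula also gives $\|[P_{A'},v]\|\lesssim L/c$. Hence
  $\|[P_{A'},\phi_Z]\|\lesssim Z^{21/20}$ by \eqref{smooth}, which bounds $R$. Finally,
  $P_0$ is the positive spectral projection of $D+P_0\phi_ZP_0+P_0^\perp\phi_ZP_0^\perp$.
  This operator differs from $D_{\phi_Z}$ by $O(Z^{21/20})$, so the last bound follows as in
  \eqref{close}.
\end{proof}

\subsection{A correlated trial state}
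Set $\eta:=1/200$, $\delta:=Z^{2-\eta}$, and $n_{\rm c}:=CZ^{3\eta/2}$. For suitable $C$,
$h$ has at most $n_{\rm c}$ eigenvalues in $(-c^2,-\delta/2]$. Hence there is
$\delta'\in[\delta,2\delta]$ such that $-\delta'$ has distance $\gtrsim\delta/n_{\rm c}$ from
the spectrum of $h$. We define the core, active, and outer projections
\[
  \Pc:=\1_{(-c^2,-\delta')}(h),\quad\Pa:=\1_{(-\delta',\delta]}(h),\quad
  \Pi:=\Pc+\Pa,\quad\Po:=1-\Pi.
\]
Note that $\Po$ includes the sea. The operator $\cN:=\dG(\Po-\Pc)+\tr\Pc\ge0$ counts outer
particles and core holes. Let $\gC\subset\bigwedge^NP\gH$ be its kernel, and let $E_\gC$ be
the infimum of $H$ on unit vectors of $\gC$. We write
$\|\xi\|_e^2:=\langle\xi,(1+c^{-2}\dG(e))\xi\rangle$. A subscript $1$ indicates that an
operator acts on the first particle.

For a set $J$ of particles let $\cF_J$ be $\cF$ with the $\delta_{x_i}$, $i\in J$, omitted.
Since $\cD_w^{1/2}$ is a norm,
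\begin{equation}\label{lip}
  \big|\sqrt{\cF}-\sqrt{\cF_J}\big|\lesssim|J|\sqrt k,\qquad\cF\lesssim N^2k.
\end{equation}

\begin{lemma}\label{lem:coupling}
  Let $\Psi\in\gC$ satisfy $\|\re^{\epsilon_0\cK/\delta}\Psi\|\lesssim1$ for a fixed
  $\epsilon_0>0$. Set $\theta^2:=1+Z^{-5/3}\langle\Psi,(\cK+\cF)\Psi\rangle$. Then every
  antisymmetric $\xi\perp\gC$ satisfies
  \[
    |\langle\xi,\cQ\Psi\rangle|\lesssim Z^{8/7}\,\theta\,\|\xi\|_e.
  \]
\end{lemma}
\begin{proof}
  The part of $\Psi$ with $\cK>c^2$ is smaller than any power of $Z$, and
  $0\le\cQ\lesssim Z^3(1+\dG(e))$. So we may assume that $\cK\le c^2$ on $\Psi$. Since $\cQ$
  consists of two-body terms, we may then assume that $\xi$ is tame and that
  $\dG(\Po)\le2$ on $\xi$. By \eqref{short} and the Schwarz inequality,
  $|\langle\xi,\cW_c\Psi\rangle|\lessapprox Z\|\xi\|_e$.

  For the rest we use $\langle\xi,(\cQ-\cW_c)\Psi\rangle
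  =\langle\cN^{-1}\xi,[\cN,\cQ-\cW_c]\Psi\rangle$. After renaming $\cN^{-1}\xi$ as $\xi$ and
  normalizing it, we have to bound
  \[
    N\langle\xi,[\Po_1-\Pc_1,v]\Psi\rangle,\qquad v:=\sum_{j\ge2}w_c(x_1-x_j)-\phi_*(x_1).
  \]
  Choose a smooth $f$ with $0\le f\le1$ that equals $1$ outside $(-\frac32c^2,\delta)$ and $0$
  on $[-c^2,\delta/2]$, and has $\|\widehat{f'}\|_1\lesssim1/\delta$. By the choice of
  $\delta'$, $\Pc$ is a smooth function of $h$ for which the corresponding norm is
  $\lesssim n_{\rm c}/\delta$. We write
  \begin{equation}\label{split}
    \begin{split}
      [\Po_1,v]\Psi&=\Po_1[f(h_1),v]\Psi+\Po_1vf(h_1)\Psi,\\
      [\Pc_1,v]&=\Pc_1[\Pc_1,v]+[\Pc_1,v]\Pc_1.
    \end{split}
  \end{equation}
  We expand the three commutators on the right by \eqref{duhamel}. With $h=D-c^2+B$ we have
  $[h_1,v]=-\ri c\,\ba\cdot\nabla_1v+[B_1,v]$. Each resulting term has the form
  \begin{equation}\label{term}
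    N\langle U_1\Pi'_1\zeta,[h_1,v]U_1'\zeta'\rangle,
  \end{equation}
  up to conjugation and sign. Here $U,U'$ are unitary functions of $h$,
  $\Pi'\in\{\Po,\Pc\}$, and $\{\zeta,\zeta'\}=\{\xi,\Psi\}$. In all cases
  $N\|\Pi_1'\zeta\|^2\lesssim n_{\rm c}$. Let $l:=Z^{1/2}$ and split
  $v=v^l+\int_l^cv_t\,\rd t$, where
  \[
    v^l:=\sum_{j\ge2}w_l(x_1-x_j)-w_l*\rho_*(x_1)
  \]
  and $v_t$ collects the Gaussians $G_t$.

  \medskip
  {\bf The Gaussian part.} We have $|v_t|+t^{-1}|\nabla_1v_t|\lesssim n_t$ with
  \[
    n_t:=\sum_{j\ge2}G_{t/2}(x_1-x_j)+G_{t/2}*\rho_*(x_1).
  \]
  For tame antisymmetric $\zeta$ and any bounded one-particle operator $b$, \eqref{sup} gives
  \[
    \langle b_1\zeta,n_tb_1\zeta\rangle\lessapprox(Z/t)^{3/2}\|b_1\zeta\|^2,\qquad
    N\langle U_1\zeta,n_tU_1\zeta\rangle\lessapprox(Z/t)^3\|\zeta\|^2.
  \]
  For the second bound, split the particles into halves $J\ni1$ and $J'\ni2$. Applying $U$ to
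  all particles of $J$ restores the antisymmetry within $J$, and it does not change the
  expectation of a function of $x_1$ and $x_2$. By the Schwarz inequality, the contribution of
  the $v_t$ to \eqref{term} is
  \[
    \lessapprox\sqrt{n_{\rm c}}\int_l^c\Big(ct\,(Z/t)^{9/4}+\sqrt N\|B\|(Z/t)^{3/2}\Big)\rd t
    \lesssim\sqrt{n_{\rm c}}\,Z^{25/8}.
  \]

  {\bf The long range part.} Let $Y_p:=\sum_j\re^{-\ri px_j}-\hat\rho_*(p)$. Then $\cF$ is a
  constant multiple of $\int\hat w|Y_p|^2\rd p$. Since $\hat w_l\le\hat w$, the Schwarz
  inequality gives
  \[
    |v^l|+l^{-1}|\nabla_1v^l|\lesssim l^{1/2}\cF_{\{1\}}^{1/2}.
  \]
  The right side does not depend on $x_1$. Hence
  $\|[h_1,v^l]\zeta\|\lesssim Z^{7/4}\|\cF_{\{1\}}^{1/2}\zeta\|$ for all $\zeta$. Let $\Pi'$
  be a projection with $\dG(\Pi')\le\nu$ on every $Y_p\Psi$, where $\nu\ge1$. Then
  \begin{equation}\label{joint}
    N\|\cF_{\{1\}}^{1/2}\Pi_1'\Psi\|^2\lesssim N\int\hat w\,\|\Pi_1'(Y_p-\re^{-\ri px_1})\Psi\|^2\rd p
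    \lesssim\nu\theta^2Z^{5/3},
  \end{equation}
  because $N\int\hat w\lesssim Nk=Z^{5/3}$. In \eqref{term} we let $[h_1,v^l]$ act on the side
  of $\Psi$. We use \eqref{joint} with $\Pi'=1$ and $\nu=N$, or with $\Pi'=\Pc$ and
  $\nu=n_{\rm c}$. Either way the contribution is
  $\lesssim\sqrt{n_{\rm c}N}\,Z^{7/4+5/6}\theta=\sqrt{n_{\rm c}}\,Z^{37/12}\theta$.

  Together, the three commutators in \eqref{split} therefore contribute
  \[
    \lessapprox n_{\rm c}^{3/2}\delta^{-1}Z^{25/8}\theta\lesssim Z^{9/8+13\eta/4}\theta.
  \]

  {\bf The remaining term.} Let $\Pi':=\1_{(\delta/2,\delta]}(h)$, so that
  $f(h_1)\Psi=f(h_1)\Pi_1'\Psi$ and $\dG(\Pi')\le2\cK/\delta$. We use the first bound on $n_t$,
  and \eqref{joint} with $\nu=1+2c^2/\delta$. This gives
  \[
    N|\langle\Po_1\xi,vf(h_1)\Psi\rangle|\lessapprox
    \Big(\delta^{-1/2}\int_l^c(Z/t)^{3/2}\rd t+\sqrt{l\nu}\Big)Z^{5/6}\theta
    \lesssim Z^{13/12+\eta/2}\theta.
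  \]
  All the exponents obtained are strictly less than $8/7$.
\end{proof}

\begin{lemma}\label{lem:trial}
  We have $E_\gC\le E_{Z,A}+Z^{3/10}$. Moreover, there are a constant $\epsilon_0>0$ and a unit
  vector $\Psi\in\gC$ with $\langle\Psi,H\Psi\rangle\le E_\gC+1$ and
  \begin{equation}\label{tails}
    \langle\Psi,(\cK+\cF)\Psi\rangle\lessapprox Z^{5/3},\qquad
    \|\re^{\epsilon_0\cK/\delta}\Psi\|+\|\re^{\cF/\delta}\Psi\|\lesssim1.
  \end{equation}
\end{lemma}
\begin{proof}
  We argue as if the infima were attained. All weights below are bounded for fixed $Z$, so a
  vector in a sufficiently narrow spectral window at the bottom of the spectrum serves equally
  well.

  \medskip
  {\bf Step 1: decay in the excitation energy.} Let $\Psi$ be a normalized ground state of $H$
  in $\bigwedge^NP\gH$ or in $\gC$, with energy $E\le E_*+\delta$. On $P\gH$ let $g$ be $h$
  truncated at $\pm2\delta$, and let $\cM:=\dG(g)+\tr g_-$. Then
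  $0\le\cM\le\min(\cK,4N\delta)$, and $\cM=\cK$ on $\gC$. We claim that
  \begin{equation}\label{Mtail}
    \|\re^{\epsilon_0\cM/\delta}\Psi\|\lesssim1.
  \end{equation}

  Call the spectral subspace $8\delta j\le\cM<8\delta(j+1)$ the $j$-th shell. Then $j\lesssim N$,
  and $\cQ$ couples only equal or adjacent shells. On the $j$-th shell $\delta j\le\cK$, and
  $\dG(g^2)\lesssim Z^4+\delta^2(j+1)$ by \eqref{hminus}. The terms of $\cQ$ that depend on
  $x_1$ sum to a function $v$. By \eqref{pot},
  $|v|\lesssim Z^{4/3}+Z^{-1}\sum_{i\ge2}e_i$ as forms. Let $\zeta,\zeta'$ lie in the shells
  $j$ and $j'$, with $|j-j'|\le1$. The Schwarz inequality gives
  \begin{align*}
    |\langle\zeta,[\cM,\cQ]\zeta'\rangle|&=N|\langle\zeta,[g_1,v]\zeta'\rangle|\\
    &\lesssim\sqrt N\big(Z^2+\delta\sqrt{j+1}\big)
      \sum_{\chi=\zeta,\zeta'}\langle\chi,(Z^{4/3}+Z^{-1}\cK)\chi\rangle\\
    &\lesssim\delta\sum_{\chi=\zeta,\zeta'}\langle\chi,(\delta+\cK)\chi\rangle.
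  \end{align*}
  In the last step we used $Z^{23/6}\le\delta^2$.

  Put $\xi:=\re^{\epsilon_0\cM/\delta}\Psi$. The eigenvalue equation and summation over the
  shells give, for $\epsilon_0\le1$,
  \[
    \langle\xi,(H-E)\xi\rangle=-\int_0^{\epsilon_0/\delta}
    \langle\xi,\re^{r\cM}[\cM,\cQ]\re^{-r\cM}\xi\rangle\,\rd r
    \le C\epsilon_0\langle\xi,(\delta+\cK)\xi\rangle.
  \]
  The left side is at least $\langle\xi,(\cK-\delta)\xi\rangle$. For small $\epsilon_0$ we get
  $\langle\xi,\cM\xi\rangle\le3\delta\|\xi\|^2$. So half of $\|\xi\|^2$ comes from the spectral
  region $\cM\le6\delta$, where the weight is bounded. This proves \eqref{Mtail}.

  \medskip
  {\bf Step 2: restriction to $\gC$.} Take the ground state in $\bigwedge^NP\gH$, with
  $E=E_{Z,A}$. By Lemma \ref{lem:slater}, $E-E_*\lessapprox Z^{5/3}$. Write the state as
  $\Psi_0+\xi$ with $\Psi_0\in\gC$ and $\xi\perp\gC$. Since $\cK\ge\delta$ on $\xi$, we have
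  $\|\xi\|=o(1)$. The eigenvalue equation gives
  \[
    q:=\langle\Psi_0,(H-E)\Psi_0\rangle=-\langle\xi,\cQ\Psi_0\rangle=\langle\xi,(H-E)\xi\rangle
    \ge\tfrac12\langle\xi,\cK\xi\rangle\ge\tfrac\delta4\|\xi\|_e^2.
  \]
  By Step 1, Lemma \ref{lem:coupling} applies to $\Psi_0$, and $\theta^2\lessapprox1+Z^{-5/3}q$.
  Hence $q\lessapprox Z^{16/7}\delta^{-1}(1+Z^{-5/3}q)$. Since $2/7+\eta<3/10$, the bound on
  $E_\gC$ follows.

  Now let $\Psi$ be the ground state in $\gC$. The first bound in \eqref{tails} follows from
  \eqref{decomp}, and the bound with $\cK$ follows from Step 1.

  \medskip
  {\bf Step 3: decay in the fluctuation.} Let
  $\cW':=\sum_{i<j}\Pi_i\Pi_ju_k(x_i-x_j)\Pi_i\Pi_j$. On $\bigwedge^N\gH$ define
  \[
    \tilde H:=\dG(h\Pi)+\tr h_-+\frac15\sum_{j=0}^4\re^{2\pi\ri j\cN/5}(\cF+\cW')\re^{-2\pi\ri j\cN/5}
    \ge\frac15\cF.
  \]
  A two-body operator changes $\cN$ by at most $4$. So $\tilde H$ commutes with $\cN$, and on
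  $\gC$ it is the compression of $H-E_*$. Thus $\tilde H\Psi=\tilde E\Psi$ with
  $\tilde E=E_\gC-E_*\le\delta$. Up to a constant, $\tilde H$ is a sum of $N$ one-body terms of
  norm $\lesssim c^2$ and fewer than $N^2$ two-body terms of norm $\lesssim c$. These norms add
  up to $O(Z^3)$.

  Let $b$ be one of these terms, acting on the particles in $J$. It commutes with $\cF_J$. By
  \eqref{lip}, $|\cF-\cF_J|\lesssim\sqrt{k(\cF_J+k)}\lesssim Z^{5/3}$. Put $F:=\re^{\cF/\delta}$.
  With the other coordinates fixed, expansion to second order in $\cF-\cF_J$ gives
  \[
    \pm(FbF^{-1}+F^{-1}bF-2b)\lesssim\delta^{-2}k(\cF+k)\|b\|.
  \]
  For $\xi:=F\Psi$ the eigenvalue equation therefore yields
  \[
    \langle\xi,(\tilde H-\tilde E)\xi\rangle=\Re\langle\xi,(\tilde H-F\tilde HF^{-1})\xi\rangle
    \lesssim Z^{11/3}\delta^{-2}\langle\xi,(\cF+k)\xi\rangle.
  \]
  Since $Z^{11/3}\delta^{-2}\to0$, we get $\langle\xi,\cF\xi\rangle\lesssim\delta\|\xi\|^2$. As in
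  Step 1, this implies $\|\xi\|\lesssim1$.
\end{proof}

\subsection{The energy of a graph}
From now on $\Psi$ is the state of Lemma \ref{lem:trial}, and $\gamma$ is its one-particle
density matrix. The core is full, so $\gamma$ commutes with $\Pc$ and $\Pa$.

\begin{proposition}\label{prop}
  Let $\gK$ be the graph of a bounded operator $X:P\gQ\to P^\perp\gQ$ with $\|X\Pi\|\le2$ on
  $\gH$. Set $a:=\|X\Pa\gamma^{1/2}\|_2$ and $b:=\|R\gamma^{1/2}\|_2$. Then there is $d\ge0$ such
  that, uniformly in $X$,
  \[
    (1+a^2+d^2)\big(E_Z(\gK)-E_\gC\big)\le2ab-(2-o(1))c^2a^2-\tfrac12c^2d^2+O(Z^{3/10}).
  \]
\end{proposition}
\begin{proof}
  We use the trial state
  \[
    \Phi:=(1+X)^{\otimes N}\Psi=\Psi+\Phi',\qquad\Phi'=\sum_{m\ge1}\Phi_m,\qquad
    \Phi_m:=\sum_{|J|=m}X_J\Psi,
  \]
  where $X_J:=\prod_{i\in J}X_i$. The vectors $X_J\Psi$ are orthogonal, and
  $\cN_-:=\dG(P^\perp)$ equals $m$ on $\Phi_m$. Write $\Phi'=\Phi^{\rm a}+\Phi''$ with
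  $\Phi^{\rm a}:=\dG(X\Pa)\Psi$. These two parts differ in $\cN_-$ or in the number of core
  particles. So they are orthogonal, also with respect to $\cK$ and $\cS$. We have
  $\|\Phi^{\rm a}\|=a$, and we set $d:=\|\Phi''\|$. Then $\|\Phi\|^2=1+a^2+d^2$ and
  \[
    \langle\Phi,(H-E_\gC)\Phi\rangle\le1+\underbrace{2\Re\langle\Phi',H\Psi\rangle}_{=:I}
    +\underbrace{\langle\Phi',(H-E_\gC)\Phi'\rangle}_{=:II}.
  \]
  Below, $\langle\cdot\rangle$ is the unnormalized expectation in $\Phi'$. On $\Phi'$ we have
  $\cN_-\ge1$ and
  \begin{equation}\label{gain}
    \cS\ge(2-o(1))c^2\cN_-.
  \end{equation}

  {\bf Estimate on $I$.} By \eqref{decomp}, $I=2\Re\langle\Phi',(\dG(R)+\cQ)\Psi\rangle$. The
  vector $\dG(R\Pa)\Psi$ has norm at most $b$ and is orthogonal to $\Phi''$. The vector
  $\dG(R\Pc)\Psi$ has norm at most $\sqrt{n_{\rm c}}\|R\|\lesssim Z^{8/7}$, by Lemma
  \ref{lem:comm}. To $\cQ$ we apply Lemma \ref{lem:coupling}, where $\theta\lessapprox1$. Since
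  $c^2\|\Phi'\|_e^2\le\langle\cK+2\cS\rangle$, we obtain
  \[
    I\le2ab+Z^{-1/100}\langle\cK+2\cS\rangle+O(Z^{3/10}).
  \]

  {\bf Estimate on $II$.} We use \eqref{decomp} and $E_\gC\ge E_*$. The Schwarz inequality gives
  $|\langle\dG(R+R^*)\rangle|\le2\sqrt N\|R\|\langle\cN_-\rangle$. With \eqref{short} and
  \eqref{gain} we get
  \[
    II\le(1+o(1))\langle\cK\rangle-(1-o(1))\langle\cS\rangle+\langle\cF\rangle.
  \]

  Let $\Delta:=Z^{2-\eta/2}$ and $|J|=m$. On $X_J\Psi$ the operator $\cK$ acts as
  $\sum_{i\notin J}h_i+\tr h_-$, which commutes with $X_J$. On $\Psi$ this operator is at most
  $\cK+mc^2$. Similarly, $\cF_J$ commutes with $X_J$, and \eqref{lip} applies with
  $m^2k\le m\Delta$. Therefore \eqref{tails} gives
  \begin{multline*}
    \|\1(\cK>m(c^2+\Delta))X_J\Psi\|+\|\1(\cF>Cm\Delta)X_J\Psi\|\\
    \le2^m\big(\|\1(\cK>m\Delta)\Psi\|+\|\1(\cF>m\Delta)\Psi\|\big)
    \lesssim2^m\re^{-\epsilon_0mZ^{\eta/2}}.
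  \end{multline*}
  The same argument applies to the core part of $\Phi_1$. For $X_1\Pa_1\Psi$ it applies with
  $2\delta$ in place of $c^2$.

  There are at most $N^m$ sets $J$, and $\cK,\cF\lesssim Z^3$ on $\Phi$. So all these tails
  together contribute $o(1)$. The nonnegative operator $\cF$ couples $\Phi_m$ and $\Phi_{m'}$ only
  if $|m-m'|\le2$. Hence $\langle\cF\rangle\le5\sum_m\langle\Phi_m,\cF\Phi_m\rangle$, and we conclude
  that
  \[
    \langle\cK\rangle\le3\Delta a^2+(c^2+\Delta)\langle\Phi'',\cN_-\Phi''\rangle+o(1),\qquad
    \langle\cF\rangle\le C\Delta\langle\cN_-\rangle+o(1).
  \]

  {\bf Conclusion.} Since $\Delta=o(c^2)$, these bounds and \eqref{gain} give
  \[
    I+II\le2ab-(2-o(1))c^2a^2-(1-o(1))c^2\langle\Phi'',\cN_-\Phi''\rangle+O(Z^{3/10}).
  \]
  This proves the claim.
\end{proof}

\subsection{Proof of Theorems \ref{th:upper} and \ref{th:lower}}
By \eqref{tails}, $\tr e\gamma\lessapprox Z^{5/3}$, and so $\tr T\gamma\lesssim Z^{7/3}$ by
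\eqref{kin}. By convexity,
$\cD_w[\rho_\gamma-\rho_*]\le\langle\Psi,\cF\Psi\rangle\lessapprox Z^{5/3}$. Thus Lemmas
\ref{lem:TF} and \ref{lem:comm} apply to $\gamma$. Put
$\Xi:=-\frac{\ri}{2c}\ba\cdot\nabla\phi^\flat\,\gamma^{1/2}$. With errors measured in
Hilbert--Schmidt norm, the two lemmas give
\begin{equation}\label{Xi}
  \|\Xi\|_2^2=\frac{\cJ+o(1)}{4c^2}Z^{13/3},\qquad[P_{A'},v]\gamma^{1/2}=\Xi+o(Z^{7/6})
\end{equation}
for $A'\in\{0,\phi_Z\}$ and $v\in\{\phi_*,\phi^\flat\}$. The second formula also holds for
$v=\phi_Z$. Indeed, \eqref{smooth} and \eqref{sup} give
$\|(\phi_Z-\phi^\flat)\gamma^{1/2}\|_2\lessapprox Z^{21/20+3/40}=Z^{9/8}$, and
$\|(P_{A'}-1)\gamma^{1/2}\|_2=o(1)$ by \eqref{close}. Note also that
$R\gamma^{1/2}=-[P,\phi_*-A]\gamma^{1/2}$, and that
\begin{equation}\label{const}
  \|\Xi\|_2^2/(2c^2)=(\CM+o(1))Z^{1/3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:upper}]
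  Take $A=0$. By Lemma \ref{lem:graph} we may assume that $\gK$ is the graph of an operator $X$
  with $c^2\|Xf\|^2\le\langle f,Df\rangle$. Then $\|X\Pi\|\le2$. By \eqref{Xi},
  $b=\|\Xi\|_2+o(Z^{7/6})$. We maximize the right side of Proposition \ref{prop} over $a$ and use
  \eqref{const}. This gives
  \[
    E_Z(\gK)-E_\gC\le\frac{b^2}{(2-o(1))c^2}+O(Z^{3/10})=(\CM+o(1))Z^{1/3}.
  \]
  Finally, $E_\gC\le\EF+Z^{3/10}$ by Lemma \ref{lem:trial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
  Take $A=\phi_Z$ and $\gK=P_0\gQ$. By \eqref{close}, $\gK$ is a graph as in Proposition
  \ref{prop}. Now \eqref{Xi} gives $b=o(Z^{7/6})$. It remains to bound $a$ from below.

  Let $Y:=P_0^\perp\gamma^{1/2}$. Since $P_0^\perp(1+X)=0$, Lemma \ref{lem:comm} gives
  \[
    a\ge\|P_0^\perp\Pa\gamma^{1/2}\|_2\ge\|Y\|_2-C\sqrt{n_{\rm c}}\,Z^{-19/20}=\|Y\|_2-o(Z^{-5/6}).
  \]
  By \eqref{hminus} and \eqref{tails}, $\|(D_A-c^2)\gamma^{1/2}\|_2\lesssim Z^2$. Hence, by
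  \eqref{Xi} and Lemma \ref{lem:comm},
  \[
    (D_A-c^2)Y=[P_0,A]\gamma^{1/2}+P_0^\perp P(D_A-c^2)\gamma^{1/2}=\Xi+o(Z^{7/6}).
  \]
  We apply $F(D_A)$ to this identity, where $F(x):=2c^2(c^2-x)^{-1}\1_{(-\infty,0)}(x)$. The left
  side becomes $-2c^2P^\perp Y$. The function $F-\1_{(-\infty,0)}$ vanishes at $\pm c^2$, so
  \eqref{beta} gives $F(D_A)\Xi=P^\perp\Xi+o(Z^{7/6})$. Moreover $P^\perp\Xi=\Xi+o(Z^{7/6})$, because
  $\Xi=-P^\perp\phi^\flat\gamma^{1/2}+o(Z^{7/6})$ by \eqref{Xi}. Thus
  $2c^2\|Y\|_2\ge\|\Xi\|_2-o(Z^{7/6})$. With \eqref{const} this yields
  \[
    2c^2a^2\ge(\CM-o(1))Z^{1/3}.
  \]
  Since $Z^{1/3}=o(c^2)$, the right side in Proposition \ref{prop} is therefore at most
  $-(\CM-o(1))Z^{1/3}(1+a^2+d^2)$. Hence $\EF\le E_\gC-(\CM-o(1))Z^{1/3}$. By Lemma
  \ref{lem:trial}, $E_\gC\le E_{Z,\phi_Z}+Z^{3/10}$, which completes the proof.
\end{proof}

\appendix

\section{Kinetic energy bounds}\label{app:kin}
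We prove Lemma \ref{lem:kin}. Let $Z^{4/3}\le M\le c^2$, $V_M:=\min(Z/|x|,M)$, and $U:=V_{c^2}$.
Let $\chi_M:=\chi(M\cdot/Z)$, with $\chi$ as in the definition of $\phi^\flat$. Then
\[
  \chi_MZ/|x|+c|\nabla\chi_M|+M|1-\chi_M|\lesssim V_M.
\]
Since $T\le|\Df-c^2|$, every $\psi$ in the domain of $D$ satisfies
\begin{equation}\label{outer}
  \|T\chi_M\psi\|+M\|(1-\chi_M)\psi\|\lesssim\|h\psi\|+\|V_M\psi\|+Z^{4/3}\|\psi\|.
\end{equation}
Split a general $\psi$ as $\psi'+\psi''$ with $\psi':=\1(|h|\le M)\psi$. Applying \eqref{outer} to
$\psi'$ gives
\[
  \min(T,M)^2\lesssim\min(|h|,M)^2+V_M^2+Z^{8/3}.
\]
We multiply by $M^{s-3}$ and integrate over $M$. The result is
\begin{equation}\label{low}
  \min(T,c^2)^s\lesssim\min(|h|,c^2)^s+U^s+Z^{4s/3}.
\end{equation}

For large momenta take $M=c^2$ and $T':=T\1(T>c^2)$. By \eqref{equiv},
$\langle\psi'',T'\psi''\rangle\lesssim\langle\psi'',|h|\psi''\rangle$. For $\chi_M\psi'$ we use
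$c^2T'\le T^2$ and \eqref{outer}. For $\varphi:=(1-\chi_M)\psi'$ we use
$c^2T'\lesssim c^2|D|\le c^4+D^2$ and
$c^2\|\varphi\|+\|D\varphi\|\lesssim\|h\psi'\|+\|U\psi'\|$. Altogether,
\[
  c^2T'\lesssim|h|\min(|h|,c^2)+U^2+Z^{8/3}.
\]
Multiplying by $c^{2s-4}$ and adding \eqref{low} gives
$\omega_s(T)\lesssim\omega_s(|h|)+U^s+Z^{4s/3}$. With \eqref{hminus} and $\rho:=\rho_\gamma$,
\begin{equation}\label{almost}
  \tr\omega_s(T)\gamma\lesssim Z^{1+4s/3}+c^{2s-2}\tr e\gamma+\int U^s\rho.
\end{equation}

To absorb the last term we use Rumin's argument \cite{Ru}. The symbol $\omega_s(T)$ is comparable
to $\vartheta(|\bp|)$, where $\vartheta(r):=r\min(r,c)^{2s-1}$. The density $\rho^{>r}$ of
$\1(|\bp|>r)\gamma\1(|\bp|>r)$ satisfies $\sqrt{\rho^{>r}}\ge\sqrt\rho-Cr^{3/2}$. Integrating
$\rho^{>r}$ against $\rd\vartheta(r)$ gives
\[
  \int\rho\,\vartheta(\rho^{1/3})\lesssim\tr\omega_s(T)\gamma,
\]
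which implies the first inequality in \eqref{kin}. Distinguishing whether or not
$\rho^{1/3}\ge\sqrt U/\epsilon$, we get
$U^s\rho\le\epsilon\rho\,\vartheta(\rho^{1/3})+\epsilon^{-3}U^{s+3/2}$ for $0<\epsilon\le1$. We use
this for $|x|\le Z^{-1/3}$, and we use $U\le Z^{4/3}$ elsewhere. As $s<3/2$,
\begin{equation}\label{absorb}
  \int U^s\rho\le C\epsilon\tr\omega_s(T)\gamma+C_\epsilon Z^{1+4s/3}.
\end{equation}
Together with \eqref{almost} this proves \eqref{kin}.

For \eqref{pot}, the region $|x-y|\ge1/c$ is controlled by the translate of \eqref{absorb} with
$s=1$. On $|x-y|<1/c$ we split the momenta at $c$. The low momenta contribute a trace $O(c)$. The
high momenta contribute $O(c^{-1}\tr T\gamma)$ by Kato's inequality.

The first bound in \eqref{cubic} follows from $\tau\lesssim c^{3-2s}\omega_s(T)$ with $s$ close to
$3/2$. For the second, let $\Pi':=\1(e\le c^2)$. Then $\tau_0\le2\Pi'\tau\Pi'+2c^3(1-\Pi')$, and we
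apply the first bound to $\Pi'\gamma\Pi'$.\qed

\section{The Thomas--Fermi limit}\label{app:TF}
We prove Lemma \ref{lem:TF}.

\subsection{Convergence in the Coulomb norm}
Let $\gamma'$ be a density matrix with $\|(D-c^2)\gamma'^{1/2}\|_2\lesssim Z^2$. Let
$A'\in\{0,\phi_Z\}$ and $\gamma'':=P_{A'}\gamma'P_{A'}$. Since $|D_{A'}-c^2|\ge c^2$ on the range of
$P_{A'}^\perp$, we have
\[
  \|P_{A'}^\perp\gamma'^{1/2}\|_2\lesssim1,\qquad\tr(D_{A'}-c^2)(\gamma''-\gamma')\lesssim Z^2.
\]
The first bound gives $\|\gamma''-\gamma'\|_1\lesssim Z^{1/2}$. As $w\lesssim k$, it follows that
\begin{equation}\label{proj}
  \cE(\gamma'')\le\cE(\gamma')+CZ^{13/6},\qquad\cD_w[\rho_{\gamma''}-\rho_{\gamma'}]\lesssim Z^{5/3}.
\end{equation}
By Lemma \ref{lem:slater} and \eqref{HS}, $\cE(\gamma_*)\ge C^{\rm TF}Z^{7/3}-o(Z^{7/3})$ for $A=0$.
By \eqref{hminus} we may apply \eqref{proj} with $\gamma'=\gamma_*$ and $A'=0$. So the same lower
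bound holds for $A=\phi_Z$.

Next we use coherent states, in the spirit of Cassanas and Siedentop \cite{CS}. Fix
$0\le\varrho\in C_c(\R^3\setminus\{0\})$ with $\int\varrho\le1$, and let
$\varrho_Z:=Z^2\varrho(Z^{1/3}\cdot)$. Let $g$ be real, radial, normalized, and supported in
$|x|\le Z^{-1/2}$, with $\|\nabla g\|\lesssim Z^{1/2}$. Let $\mathsf u_1(p),\mathsf u_2(p)$ be
orthonormal positive energy eigenvectors of the matrix $\Df(p)$. Set
$f_{p,q,j}(x):=g(x-q)\re^{\ri px}\mathsf u_j(p)$ and
\[
  \gamma':=\sum_{j=1,2}\int_{|p|^3\le3\pi^2\varrho_Z(q)}|f_{p,q,j}\rangle\langle f_{p,q,j}|\,
  \frac{\rd p\,\rd q}{(2\pi)^3}.
\]
This is a density matrix with density $\varrho_Z*g^2$. On the domain of integration, with constants
depending on $\varrho$,
\[
  \langle f_{p,q,j},(\Df-c^2)f_{p,q,j}\rangle\le p^2/2,\qquad\|(D-c^2)f_{p,q,j}\|\lesssim Z^{3/2}.
\]
So \eqref{proj} applies with $A'=A$, and Newton's theorem gives
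$\cE(\gamma')\le\cE^{\rm TF}(\varrho)Z^{7/3}$. By the minimality of $\gamma_*$,
\[
  \cD_w[\rho_{\gamma''}-\rho_*]\le\cE(\gamma'')-\cE(\gamma_*)
  \le\big(\cE^{\rm TF}(\varrho)-C^{\rm TF}+o(1)\big)Z^{7/3}.
\]
Moreover $\cD_w[\rho_{\gamma''}-\varrho_Z]=o(Z^{7/3})$. Letting $\varrho\to\rho_1$ in
$L^1\cap L^{5/3}$, we obtain
\begin{equation}\label{coulomb}
  \cD_w[\rho_*-\rho_Z]=o(Z^{7/3}).
\end{equation}

\subsection{Convergence of the field energy}
For $\rho\in\{\rho_\gamma,\rho_*\}$ write $\rho=\rho'+\rho''$ with $\rho':=\rho\1(\rho\le c^3)$. By
\eqref{kin} with $s=27/20$,
\[
  \int\rho'^{19/10}\lesssim Z^{14/5},\qquad\int\rho''\lesssim Z^{1/10}.
\]
The parts $\rho''$ are negligible. Indeed, we have $\cD_w[\rho'']\lesssim kZ^{1/5}$ and
$|\nabla w*\rho_*''|\lesssim k^2Z^{1/10}=o(Z^{5/3})$. By \eqref{smooth}, $\rho_\gamma''$ contributes
$O(L^2Z^{1/10})=O(Z^4)$ to the integrals in the lemma.

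The rescaled densities $\bar\rho:=Z^{-2}\rho'(Z^{-1/3}\cdot)$ are bounded in $L^1\cap L^{19/10}$. The
rescaled interaction is $\bar w:=w_{Z^{1/3}}$, and $\cD_{\bar w}[\bar\rho-\rho_1]\to0$ by
\eqref{coulomb} and the hypothesis. Testing against Schwartz functions with compactly supported
Fourier transform shows that $\bar\rho\rightharpoonup\rho_1$ in $L^{19/10}$.

Since $p^2\hat{\bar w}\le4\pi$, we also have $\nabla\bar w*\bar\rho_*\to\nabla\phi_1$ in $L^2$. These
fields are bounded in $L^{57/11}$ by the Hardy--Littlewood--Sobolev inequality, so they converge in
$L^{38/9}$. The rescaled field of $\phi^\flat$ converges to $\nabla\phi_1$ in $L^{38/9}$ as well, by
dominated convergence. Thus the squares of both fields converge to $|\nabla\phi_1|^2$ in $L^{19/9}$,
and the square of their difference converges to zero there. Since $L^{19/9}$ is the dual of
$L^{19/10}$, both claims follow.\qed

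\end{document}
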